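\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\mathop\mathrm{Re}\nolimits}
\renewcommand{\Im}{\mathop\mathrm{Im}\nolimits}

\begin{document}

\title[The Hurwitz-type theorem in arbitrary rank]{The Hurwitz-type theorem for Hamiltonian systems of arbitrary rank via the inertia of Hankel matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hankel matrix, inertia, Hamiltonian system, Coulomb wave function, hypergeometric function}
\subjclass[2020]{34M03, 34M10, 15A24, 33C15, 33C20}

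\begin{abstract}
We find the exact number of non-real zeros of the determinant of a Frobenius solution of the system $zJy'=N(z)y$ of any size, where $N$ is a rational matrix Nevanlinna function subject to two non-degeneracy conditions. This number depends only on the exponents at the origin. Hurwitz's theorem on Bessel functions and the theorem of Baricz and \v{S}tampach on Coulomb wave functions are the simplest cases. Further consequences are exact counts for arbitrarily coupled Coulomb waves and for a family of hypergeometric functions ${}_{p}F_{p+1}$ of arbitrarily high order. The proof rests on a Lyapunov equation satisfied by the associated block Hankel matrices.
\end{abstract}

\maketitle

\section{Introduction}

There are few special functions whose non-real zeros can be counted exactly. The classical examples are the Gauss hypergeometric function, treated by Klein~\cite{klein} and Van Vleck~\cite{vanvleck} among others, and the Bessel function. Hurwitz~\cite{hurwitz} proved that $J_{\nu}$ has only real zeros if $\nu>-1$, and that it has $\lfloor-\nu\rfloor$ pairs of non-real zeros if $\nu<-1$ is not an integer; see~\cite{hilleszego,kikim} for later proofs. Baricz and \v{S}tampach~\cite{bs} showed that the count, with $\nu=L+1/2$, survives the passage to the regular Coulomb wave function $F_{L}(\eta,\cdot)$, whatever the real value of $\eta$ is. They evaluated certain Hankel determinants in closed form and applied the criterion of Grommer and Chebotarev. The complex zeros of $J_{\nu}'$ were subsequently studied in~\cite{clp}.

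All these functions come from a scalar equation of the second order. For hypergeometric functions of higher order, the literature deals mainly with the question of when all zeros are real; see~\cite{bsingh,kikim,sokal}. It is natural to ask why the count in~\cite{bs} does not depend on $\eta$, and how far this rigidity extends.

We show that it is a property of linear Hamiltonian systems with a positivity condition. The system may have any size $2n$ and any finite number of singular points, and it may be Fuchsian or confluent. If $\lambda_{1},\dots,\lambda_{n}$ are the exponents of the chosen solutions at the origin, then the determinant of these solutions has exactly
\[
 \#\left\{(i,k) \;\middle|\; 1\leq i\leq n,\ k=0,1,2,\dots,\ \Re\lambda_{i}+k+\tfrac12<0\right\}
\]
zeros in the upper half-plane. No other coefficient of the system has any influence on this number.

In this generality we have no explicit formula for the solutions or for the Hankel determinants, so the computation of~\cite{bs} has to be replaced. We use two ingredients. The first is algebraic: the block Hankel matrices attached to the system satisfy a Lyapunov equation, which determines their inertia. By a theorem of Krein and Langer~\cite{kl}, this counts the zeros of a slightly perturbed determinant. The second is analytic: as the perturbation is removed, no zero can reach the real axis, a singular point, or infinity.

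Kernels with finitely many negative squares have been attached to singular equations of the second order before, for instance to Bessel and radial Dirac operators in~\cite{kt,bekt} and to ratios of Gauss functions in~\cite{derevyagin}. The identity that we use to differentiate the Lagrange form along complex paths is a matrix version of Hille's Green transform~\cite{hille}.

Our principal results are Theorems~\ref{thm:inertia} and~\ref{thm:main}. Section~\ref{sec:system} introduces the systems and a matrix analogue of the Rayleigh function. Section~\ref{sec:hankel} determines the inertia of the Hankel matrices. In Section~\ref{sec:zeros}, we count the non-real zeros and, for systems of Bessel type, also the purely imaginary ones. Section~\ref{sec:examples} treats coupled Coulomb wave functions and hypergeometric functions.

\section{The Hamiltonian system and the associated matrix Rayleigh function}\label{sec:system}

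We write $\N=\{1,2,\dots\}$, $\N_{0}=\{0\}\cup\N$, $\lfloor x\rfloor_{+}=\max(0,\lfloor x\rfloor)$, and $\C_{+}$ for the open upper half-plane. For a square matrix $A$, we put $\Re A=(A+A^{*})/2$ and $\Im A=(A-A^{*})/(2\ii)$. The $n\times n$ blocks of a $2n\times 2n$ matrix $A$ are denoted by $A_{11},A_{12},A_{21},A_{22}$. Zeros and eigenvalues are always counted with multiplicities.

We consider the system
\begin{equation}
 zJy'(z)=N(z)y(z), \qquad y=\begin{pmatrix}u\\ v\end{pmatrix}\!, \quad J=\begin{pmatrix}0&-I\\ I&0\end{pmatrix}\!,
 \label{eq:system}
\end{equation}
where $u$ and $v$ take values in $\C^{n}$ and
\begin{equation}
 N(z)=\begin{pmatrix}0&\Lambda^{*}\\ \Lambda&0\end{pmatrix}+zH+\sum_{j=1}^{q}\left(\frac{1}{t_{j}-z}-\frac{1}{t_{j}}\right)W_{j}.
 \label{eq:N}
\end{equation}
Here $\Lambda$ is an arbitrary complex $n\times n$ matrix with eigenvalues $\lambda_{1},\dots,\lambda_{n}$, $q\in\N_{0}$, and $t_{1},\dots,t_{q}$ are distinct non-zero real numbers. Throughout the paper, the Hermitian matrices $H$ and $W_{j}$ satisfy the following conditions.
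\begin{enumerate}[(A)]
\item Each $W_{j}$ is positive semidefinite, and either $W_{j}>0$ or $(W_{j})_{22}=0$.
\item Either $H>0$ (the confluent case), or $H=0$ and the matrix $N_{22}(\infty)=-\sum_{j}(W_{j})_{22}/t_{j}$ is positive or negative definite (the Fuchsian case).
\end{enumerate}
In the Fuchsian case, at least one $W_{j}$ is positive definite, and we assume that $W_{1}>0$. We have
\begin{equation}
 \Gamma(w,z):=\frac{N(z)-N(w)^{*}}{z-\bar w}=H+\sum_{j=1}^{q}\frac{W_{j}}{(t_{j}-\bar w)(t_{j}-z)}.
 \label{eq:Gamma}
\end{equation}
In both cases, $\Gamma(z,z)$ is uniformly positive definite on bounded sets. For real $x$, one has $\Gamma(x,x)=N'(x)$.

The form of $N(0)$ is essentially a normalization. For any Hermitian $N(0)$, the spectrum of $J^{-1}N(0)$ is invariant under $\lambda\mapsto-\bar\lambda$. If it is simple and avoids the imaginary axis, one may select either eigenvalue from each pair. A constant change of basis preserving $J$ then gives~\eqref{eq:N}, with the selected eigenvalues as the spectrum of $\Lambda$.

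The solutions belonging to the exponents $\lambda_{i}$ are conveniently described by a relation $v=-M(z)u$. It is compatible with~\eqref{eq:system} if and only if $M$ solves the Riccati equation
\begin{equation}
 zM'=N_{11}-N_{12}M-MN_{21}+MN_{22}M.
 \label{eq:riccati}
\end{equation}
We call a solution of~\eqref{eq:riccati} \emph{admissible} if
\[
 M(z)=\sum_{k=1}^{\infty}M_{k}z^{k}, \qquad M_{k}=M_{k}^{*}.
\]
Equation~\eqref{eq:riccati} expresses $kM_{k}+\Lambda^{*}M_{k}+M_{k}\Lambda$ in terms of $M_{1},\dots,M_{k-1}$. It is of Briot--Bouquet type, so every formal solution converges near the origin. Hence there is exactly one admissible solution if
\begin{equation}
 \bar\lambda_{i}+\lambda_{l}\notin-\N \quad \mbox{ for all } i,l.
 \label{eq:nonres}
\end{equation}
From now on, $M$ is any admissible solution; condition~\eqref{eq:nonres} is not assumed. With
\[
 E(z):=\begin{pmatrix}I\\-M(z)\end{pmatrix} \quad\mbox{ and }\quad \Omega(z):=N_{21}(z)-N_{22}(z)M(z)=\sum_{k=0}^{\infty}\Omega_{k}z^{k},
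\]
so that $\Omega_{0}=\Lambda$, equation~\eqref{eq:riccati} takes the form
\begin{equation}
 J(zE'+E\Omega)=NE.
 \label{eq:E}
\end{equation}

Let $U$ be an invertible solution of $zU'=\Omega U$ in a small upper half-disc, and let $V:=-MU$. By~\eqref{eq:E}, the $2n\times n$ matrix
\[
 Y:=EU=\begin{pmatrix}U\\V\end{pmatrix}
\]
solves~\eqref{eq:system}. Therefore it continues analytically to $\C_{+}$ and across $\R\setminus\{0,t_{1},\dots,t_{q}\}$, and it has rank $n$ everywhere. If no two eigenvalues of $\Lambda$ differ by a non-zero integer, one can take the Frobenius series $U(z)=(I+zU_{1}+\dots)z^{\Lambda}$.

Our subject is the zeros of $\det U$. Define $\phi$ near the origin by
\[
 \frac{z\phi'(z)}{\phi(z)}=-\tr\left(N_{22}(z)M(z)\right), \qquad \phi(0)=1.
\]
The Taylor coefficients of $\phi$ are real, and Liouville's formula gives
\[
 \det U(z)={\rm const}\cdot z^{\tr\Lambda}\exp\left(\int_{0}^{z}\tr\left(N_{21}(s)-\Lambda\right)\frac{ds}{s}\right)\phi(z).
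\]
Let $\mathcal{D}:=\C\setminus\bigcup_{j}\{xt_{j}\mid x\geq1\}$. Continuation along rays shows that $\phi$ is holomorphic and $M=-VU^{-1}$ is meromorphic in $\mathcal{D}$. In particular, $\phi$ is entire if $q=0$.

The regular Coulomb wave function corresponds to $n=1$, $q=0$,
\begin{equation}
 \Lambda=L+1, \qquad H=\begin{pmatrix}1+X^{2}&X\\X&1\end{pmatrix}\!, \qquad X=\frac{\eta}{L+1}.
 \label{eq:scalar}
\end{equation}
Then $U$ is a multiple of $F_{L}(\eta,\cdot)$ and $M=-\phi'/\phi$. Thus $M_{k}$ is the sum of the $(-k-1)$-th powers of the zeros of $\phi$, denoted by $\zeta_{L}(k+1)$ in~\cite{bs,ss}. For $\eta=0$, these sums reduce to the Rayleigh functions.

\section{Block Hankel matrices}\label{sec:hankel}

For $m\in\N$, we define the Hermitian $mn\times mn$ matrix
\[
 \mathcal{H}_{m}:=\begin{pmatrix}
 M_{1}&M_{2}&\dots&M_{m}\\
 M_{2}&M_{3}&\dots&M_{m+1}\\
 \vdots&\vdots&\ddots&\vdots\\
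 M_{m}&M_{m+1}&\dots&M_{2m-1}
 \end{pmatrix}\!.
\]
We use the inertia theorem of Chen~\cite{chen} and Wimmer~\cite{wimmer}, which reads as follows. Suppose that $\mathcal{H}$ is Hermitian, that $D^{*}\mathcal{H}+\mathcal{H}D=C^{*}C$, and that no eigenvector of $D$ lies in $\ker C$. Then $D$ has no eigenvalue on the imaginary axis, $\mathcal{H}$ is invertible, and $\mathcal{H}$ has as many negative eigenvalues as $D$ has eigenvalues with negative real part.

\begin{thm}\label{thm:inertia}
For every $m\in\N$, the matrix $\mathcal{H}_{m}$ is invertible, and the number of its negative eigenvalues is
\[
 \#\left\{(i,k) \;\middle|\; 1\leq i\leq n,\ 0\leq k<m,\ \Re\lambda_{i}+k+\tfrac12<0\right\}\!.
\]
\end{thm}

\begin{proof}
The generating function of the Hankel matrices is the kernel
\begin{equation}
 \mathcal{K}(w,z):=\frac{M(z)-M(w)^{*}}{z-\bar w}=\frac{E(w)^{*}JE(z)}{z-\bar w}=\sum_{k,l=0}^{\infty}M_{k+l+1}\bar w^{k}z^{l}.
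 \label{eq:kernel}
\end{equation}
Apply $z\partial_{z}+\bar w\partial_{\bar w}$ to $E(w)^{*}JE(z)$, use~\eqref{eq:E} and its adjoint, and divide by $z-\bar w$. The result is
\begin{equation}
 (z\partial_{z}+\bar w\partial_{\bar w}+1)\mathcal{K}+\mathcal{K}\,\Omega(z)+\Omega(w)^{*}\mathcal{K}=E(w)^{*}\Gamma(w,z)E(z).
 \label{eq:kernel_eq}
\end{equation}
By~\eqref{eq:Gamma}, the right-hand side equals $C(w)^{*}C(z)$, where $C(z)=\sum_{k}C_{k}z^{k}$ is the block column formed by $H^{1/2}E(z)$ and by $W_{j}^{1/2}E(z)/(t_{j}-z)$, $1\leq j\leq q$. Let $C:=(C_{0},\dots,C_{m-1})$, and let $D$ be the block upper triangular matrix with the blocks
\[
 D_{kl}:=\left(k+\tfrac12\right)\delta_{kl}I+\Omega_{l-k}, \qquad 0\leq k\leq l<m.
\]
Comparing the coefficients in~\eqref{eq:kernel_eq}, we obtain the Lyapunov equation
\[
 D^{*}\mathcal{H}_{m}+\mathcal{H}_{m}D=C^{*}C.
\]
The eigenvalues of $D$ are the numbers $\lambda_{i}+k+1/2$ with $0\leq k<m$. It therefore remains to show that $D\xi=s\xi$ and $C\xi=0$ imply $\xi=0$.

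Write $\xi=(\xi_{0},\dots,\xi_{m-1})$ with $\xi_{k}\in\C^{n}$. For a power series $F=\sum_{k}F_{k}z^{k}$ whose coefficients are rows of length $n$, put $\langle F,\xi\rangle:=\sum_{k<m}F_{k}\xi_{k}$. Then
\[
 \langle zF'+F\Omega,\xi\rangle=\left\langle F,\left(D-\tfrac12\right)\xi\right\rangle=\left(s-\tfrac12\right)\langle F,\xi\rangle.
\]
Let $\mathcal{P}$ be the space of those rows $\psi$ of length $2n$, holomorphic at the origin, for which $\langle\psi E,\xi\rangle=0$. By the last identity and~\eqref{eq:E}, $\mathcal{P}$ is invariant under the map
\[
 \nabla\psi:=z\psi'+\psi J^{-1}N.
\]
Since $C\xi=0$, it contains $aH$ and $aW_{j}/(t_{j}-z)$ for all constant rows $a$ and all $j$.

Let $H>0$. Then $\mathcal{P}$ contains all constant rows. The row $\nabla(z^{k}a)$ differs from $z^{k+1}aJ^{-1}H$ by a polynomial of degree at most $k$ and by multiples of the rows $aJ^{-1}W_{j}/(t_{j}-z)$. By induction, $\mathcal{P}$ contains all polynomial rows.

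Let $H=0$ and $W_{1}>0$. Then $\mathcal{P}$ contains all rows $a/(t_{1}-z)$. By partial fractions, $\nabla(a(t_{1}-z)^{-k})$ differs from
\[
 a\left(kt_{1}I+J^{-1}W_{1}\right)(t_{1}-z)^{-k-1}
\]
by rows $a'(t_{1}-z)^{-l}$ with $1\leq l\leq k$ and by multiples of the rows $aJ^{-1}W_{j}/(t_{j}-z)$. For every $j$, the matrix $J^{-1}W_{j}$ has the same eigenvalues as the skew-Hermitian matrix $W_{j}^{1/2}J^{-1}W_{j}^{1/2}$, so
\begin{equation}
 {\rm spec}\left(J^{-1}W_{j}\right)\subset\ii\R.
 \label{eq:spec}
\end{equation}
Hence $kt_{1}I+J^{-1}W_{1}$ is invertible. By induction, $\mathcal{P}$ contains all rows $a(t_{1}-z)^{-k}$ with $k\in\N$.

In both cases, the elements of $\mathcal{P}$ realize every Taylor polynomial of degree $m-1$. Membership in $\mathcal{P}$ depends on this polynomial only, so $\mathcal{P}$ contains every row. Taking $\psi=(z^{k}a,0)$ with an arbitrary row $a$ of length $n$, we get $\xi_{k}=0$ for all $k$.
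\end{proof}

\begin{rem}
In particular, $\det\mathcal{H}_{m}$ has the sign of $\prod_{i=1}^{n}\prod_{k=0}^{m-1}(2\Re\lambda_{i}+2k+1)$. In the case~\eqref{eq:scalar}, the factors are $2L+2k+3$. This is the information that Baricz and \v{S}tampach extracted from their product formula~\cite[Thm.~1]{bs}.
\end{rem}

\section{An application to the zeros of the determinant}\label{sec:zeros}

Put
\[
 \kappa_{i}:=\#\left\{k\in\N_{0} \;\middle|\; \Re\lambda_{i}+k+\tfrac12<0\right\} \quad\mbox{ and }\quad \kappa:=\kappa_{1}+\dots+\kappa_{n}.
\]
A Hermitian kernel $\mathcal{L}$ is said to have $\kappa$ negative squares on a set if $\kappa$ is the largest number of negative eigenvalues of the finite block matrices $(\mathcal{L}(z_{k},z_{l}))_{k,l}$ with points in that set. We recall the factorization theorem of Krein and Langer~\cite{kl}, see also~\cite[Sec.~4.2]{adrs}, in its version for the half-plane.

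\begin{thm}[Krein--Langer]\label{thm:kl}
Let $S$ be an $n\times n$ matrix function meromorphic in $\C_{+}$ such that the kernel $\ii\left(I-S(w)^{*}S(z)\right)/(z-\bar w)$ has $\kappa$ negative squares. Then $S=S_{0}B^{-1}$, where
\begin{enumerate}[{\upshape i)}]
\item $S_{0}$ and $B$ are holomorphic and contractive in $\C_{+}$, and $\ker S_{0}(z)\cap\ker B(z)=\{0\}$ for all $z\in\C_{+}$;
\item $B$ is rational and unitary on $\R\cup\{\infty\}$, and $\det B$ has exactly $\kappa$ zeros in $\C_{+}$.
\end{enumerate}
\end{thm}

We also need the Lagrange form
\[
 g(y):=\frac{1}{2\ii}\,y^{*}Jy=\Im(v^{*}u)=\frac14\left(|u+\ii v|^{2}-|u-\ii v|^{2}\right)\!.
\]
If $J\,dy/ds=Q(s)y$ in a holomorphic coordinate $s$, then differentiation gives
\begin{equation}
 \frac{\partial g(y)}{\partial\Re s}=y^{*}(\Im Q)y \quad\mbox{ and }\quad \frac{\partial g(y)}{\partial\Im s}=y^{*}(\Re Q)y.
 \label{eq:green}
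\end{equation}
For a solution of~\eqref{eq:system}, with $z=re^{\ii\theta}$ and $s=\log z$, this reads
\begin{equation}
 \frac{\partial g(y)}{\partial r}=\sin\theta\;y^{*}\Gamma(z,z)y \quad\mbox{ and }\quad \frac{\partial g(y)}{\partial\theta}=y^{*}\left(\Re N(z)\right)y.
 \label{eq:polar}
\end{equation}

\begin{thm}\label{thm:main}
Let $N$ be given by~\eqref{eq:N} and satisfy {\upshape(A)} and {\upshape(B)}, and let $M$ be an admissible solution of~\eqref{eq:riccati}. Then $\det U$ has exactly $\kappa$ zeros in $\C_{+}$. Equivalently, $\phi$ has exactly $\kappa$ pairs of complex conjugate non-real zeros. In particular, all zeros of $\phi$ are real if and only if $\Re\lambda_{i}>-1/2$ for every $i$.
\end{thm}

\begin{proof}
\emph{Step 1: a perturbed determinant.} The kernel~\eqref{eq:kernel} is holomorphic in $(\bar w,z)$ on the connected set obtained from $\mathcal{D}$ by removing the poles of $M$. Let $G$ be any relatively compact subdomain of this set that contains the origin. Then $\mathcal{K}$ defines a bounded Hermitian form on the dual of the $\C^{n}$-valued Bergman space of $G$. By the identity theorem, the evaluations at points of $G\cap\C_{+}$ span a dense subspace of this dual, and so do the Taylor coefficients at the origin. The negative index of a bounded form is the same on all dense subspaces. Hence Theorem~\ref{thm:inertia} shows that $\mathcal{K}$ has $\kappa$ negative squares on $\C_{+}$.

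For $\varepsilon>0$, let
\[
 S:=(I+\ii\varepsilon M)(I-\ii\varepsilon M)^{-1}=(U-\ii\varepsilon V)(U+\ii\varepsilon V)^{-1}.
\]
This is a well-defined meromorphic function because $M(0)=0$. It satisfies
\[
 \ii\,\frac{I-S(w)^{*}S(z)}{z-\bar w}=2\varepsilon\left(I+\ii\varepsilon M(w)^{*}\right)^{-1}\mathcal{K}(w,z)\left(I-\ii\varepsilon M(z)\right)^{-1},
\]
so Theorem~\ref{thm:kl} applies. The holomorphic matrices
\[
 \begin{pmatrix}U-\ii\varepsilon V\\U+\ii\varepsilon V\end{pmatrix} \quad\mbox{ and }\quad \begin{pmatrix}S_{0}\\B\end{pmatrix}
\]
have rank $n$ throughout $\C_{+}$. Their column spaces agree outside a discrete set, and hence everywhere. Thus they differ by an invertible holomorphic right factor. Consequently,
\begin{equation}
 \det(U+\ii\varepsilon V) \mbox{ has exactly $\kappa$ zeros in $\C_{+}$, for every } \varepsilon>0.
 \label{eq:perturbed}
\end{equation}

Take $\varepsilon=1$ for a moment and put $\omega:=(\|B^{-1}\|^{2}-1)/2$. Every solution $y=Yc$ with $c\in\C^{n}$ satisfies $u-\ii v=S(u+\ii v)$, and $\|S\|\leq\|B^{-1}\|$. Therefore
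\begin{equation}
 g(y(z))\geq-\omega(z)|y(z)|^{2}, \qquad \omega=0 \mbox{ on }\R, \qquad \lim_{z\to\infty}\omega(z)=0.
 \label{eq:lower}
\end{equation}
The inequality holds in $\C_{+}$ outside the zeros of $\det B$ and, by continuity, on $\R\setminus\{0,t_{1},\dots,t_{q}\}$.

We shall prove that the zeros in~\eqref{eq:perturbed} stay in a compact subset of $\C_{+}$ as $\varepsilon\to0$. Since $\det(U+\ii\varepsilon V)\to\det U\not\equiv0$ locally uniformly, the count then follows from the argument principle. The last assertion of the theorem follows as well, because $\Re\lambda_{i}\neq-1/2$ by the proof of Theorem~\ref{thm:inertia}.

Suppose the contrary. Then there are $\varepsilon_{k}\to0$, points $z_{k}\in\C_{+}$ tending to some $x_{0}\in\R\cup\{\infty\}$, and non-trivial solutions $y_{k}=Yc_{k}$ such that
\begin{equation}
 u_{k}(z_{k})=-\ii\varepsilon_{k}v_{k}(z_{k}), \quad\mbox{ whence }\quad g(y_{k}(z_{k}))=-\varepsilon_{k}|v_{k}(z_{k})|^{2}<0.
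 \label{eq:escape}
\end{equation}
Near the origin, $v_{k}=-Mu_{k}$ with $M$ bounded, so~\eqref{eq:escape} would force $y_{k}(z_{k})=0$. Hence $x_{0}\neq0$.

\emph{Step 2: the case $x_{0}=\infty$.} In the confluent case, put $s=z$. In the Fuchsian case, put $s=\log z$ if $N_{22}(\infty)>0$, and $s=\ii\pi-\log z$ if $N_{22}(\infty)<0$. Then $\C_{+}$ becomes the half-plane $\Im s>0$ or the strip $0<\Im s<\pi$. The system becomes $J\,dy/ds=Qy$, with $Q$ equal to $N/z$, $N$, or $-N$, respectively. As $z\to\infty$, the matrix $Q$ tends to a Hermitian matrix whose lower right block is positive definite.

Normalize $|y_{k}(z_{k})|=1$ and let $s_{k}$ correspond to $z_{k}$. We have $u_{k}(z_{k})\to0$, and $Q$ is bounded for large $|z|$. Hence there are $\beta,\delta>0$ such that, for all large $k$,
\[
 y_{k}^{*}(\Re Q)y_{k}\geq\beta \quad\mbox{ and }\quad |y_{k}|\leq2
\]
on the vertical segment from $s_{k}$ to $s_{k}-\ii\delta_{k}$, where $\delta_{k}:=\min(\delta,\Im s_{k})$. By~\eqref{eq:green} and~\eqref{eq:escape}, $g(y_{k})<-\beta\delta_{k}$ at the lower end of this segment. If $\delta_{k}=\Im s_{k}$, that end corresponds to a real $z$, where $g(y_{k})\geq0$ by~\eqref{eq:lower}. If $\delta_{k}=\delta$, then~\eqref{eq:lower} gives $4\omega>\beta\delta$ at that end, which is false for large $k$. Both alternatives are impossible.

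\emph{Step 3: the case $x_{0}\in\R\setminus\{0\}$.} Replacing $y(z)$ by $\diag(I,-I)\,\overline{y(-\bar z)}$ preserves our class of systems and the relations~\eqref{eq:escape}, so we may assume that $x_{0}>0$. Now normalize $|c_{k}|=1$, pass to a subsequence with $c_{k}\to c$, and put
\[
 y:=Yc \quad\mbox{ and }\quad e(x):=y(x)^{*}N(x)y(x), \qquad x\in(0,\infty)\setminus\{t_{1},\dots,t_{q}\}.
\]
Since $NJ^{-1}N$ is skew-Hermitian on the real axis, one has $e'=y^{*}N'y$.

Write $z_{k}=r_{k}e^{\ii\theta_{k}}$ and $\tilde y_{k}(r):=y_{k}(re^{\ii\theta_{k}})$. Fix $r_{0}\in(0,x_{0})$ such that $N$ and $M$ are holomorphic for $|z|\leq r_{0}$. As $M(r_{0})$ is Hermitian, $g(y_{k}(r_{0}))=0$. The two formulas in~\eqref{eq:polar}, together with~\eqref{eq:escape}, give
\begin{equation}
 \int_{r_{0}}^{r_{k}}\tilde y_{k}^{*}\,\Gamma(re^{\ii\theta_{k}},re^{\ii\theta_{k}})\,\tilde y_{k}\,dr\leq-\frac{g(\tilde y_{k}(r_{0}))}{\sin\theta_{k}}\longrightarrow-e(r_{0}).
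 \label{eq:energy}
\end{equation}
Thus the functions $\tilde y_{k}$ and $W_{j}^{1/2}\tilde y_{k}/(t_{j}-re^{\ii\theta_{k}})$ are bounded in $L^{2}(r_{0},r_{k})$. By~\eqref{eq:system}, so are the derivatives $\tilde y_{k}'$. Therefore the functions $\tilde y_{k}$ are uniformly H\"older continuous with exponent $1/2$. They converge to $y$ at all points of $[r_{0},x_{0})$ other than the $t_{j}$. It follows that $y$ extends to a H\"older continuous function on $[r_{0},x_{0}]$ with the same exponent, and that
\[
 y(x_{0})=\lim_{k\to\infty}y_{k}(z_{k})=\begin{pmatrix}0\\v_{0}\end{pmatrix}
\]
for some $v_{0}\in\C^{n}$. Moreover, Fatou's lemma applied to~\eqref{eq:energy} yields
\begin{equation}
 e(r_{0})+\int_{r_{0}}^{x_{0}}y^{*}N'y\,dx\leq0.
 \label{eq:fatou}
\end{equation}

Consider a singular point $t_{j}\in(r_{0},x_{0}]$. By~\eqref{eq:fatou}, the function $y^{*}W_{j}y/(t_{j}-x)^{2}$ is integrable, so $W_{j}y(t_{j})=0$. By~\eqref{eq:spec}, the exponents of the system at $t_{j}$ are purely imaginary. Hence no non-trivial solution is $O(|x-t_{j}|^{1/2})$, and so $y(t_{j})\neq0$. Thus $W_{j}$ is singular, and $(W_{j})_{22}=0$ by~(A).

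Next, $e$ has finite one-sided limits at $t_{j}$ within $[r_{0},x_{0}]$, because $e'$ is integrable. The function $e-y^{*}W_{j}y/(t_{j}-x)$ is continuous at $t_{j}$, so $y^{*}W_{j}y/(t_{j}-x)$ has such limits too. They vanish, since $y^{*}W_{j}y/(t_{j}-x)^{2}$ is integrable.

We conclude that $e$ is continuous on $[r_{0},x_{0}]$, that $N_{22}$ has no pole in $[0,x_{0}]$, and that $v_{0}\neq0$ whether or not $x_{0}$ is a singular point. Now~\eqref{eq:fatou} says that
\[
 v_{0}^{*}N_{22}(x_{0})v_{0}=e(x_{0})\leq0.
\]
But $N_{22}(0)=0$ and $N_{22}'>0$ on $[0,x_{0}]$, so $N_{22}(x_{0})>0$. This contradiction completes the proof.
\end{proof}

Hurwitz's theorem also says when a pair of zeros is purely imaginary. This part extends to the systems of Bessel type, by which we mean those with $q=0$ and $H=\diag(P,R)$, where $P,R>0$. Their Riccati equation is
\begin{equation}
 zM'+\Lambda^{*}M+M\Lambda=z(P+MRM).
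 \label{eq:bessel_type}
\end{equation}
It has an odd admissible solution whenever no $\bar\lambda_{i}+\lambda_{l}$ is a negative odd integer.

\begin{thm}\label{thm:imag}
Let $M$ be an odd admissible solution of~\eqref{eq:bessel_type}. Then the number of zeros of $\phi$ on the positive imaginary axis equals the number of indices $i$ for which $\kappa_{i}$ is odd.
\end{thm}

\begin{proof}
For $r>0$, the matrix $-\ii M(\ii r)=rM_{1}+O(r^{3})$ is Hermitian. Hence
\[
 T(r):=\frac{1}{2\ii}Y(\ii r)^{*}JY(\ii r)=U(\ii r)^{*}\left(-\ii M(\ii r)\right)U(\ii r)=\ii\,U(\ii r)^{*}V(\ii r).
\]
By Theorem~\ref{thm:inertia} with $m=1$, the matrix $T(r)$ has $\#\{i\mid\kappa_{i}\geq1\}$ negative eigenvalues for small $r$. By~\eqref{eq:polar}, $T'=Y^{*}HY>0$.

We claim that $T(r)>0$ for large $r$. Otherwise, by monotonicity and compactness, some non-trivial $y=Yc$ satisfies $g(y(\ii r))\leq0$ for all $r$. Since $N(z)/z$ is bounded for $|z|\geq1$, there is then $\beta>0$ such that
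\[
 g(y(\ii r))\leq-\int_{r}^{r+1}y(\ii x)^{*}Hy(\ii x)\,dx\leq-\beta|y(\ii r)|^{2}, \qquad r\geq1.
\]
This contradicts~\eqref{eq:lower}.

The eigenvalues of $T(r)$ can be chosen analytic in $r$, and they have positive derivatives. It follows that $\det U$ and $\det V$ together have exactly $\#\{i\mid\kappa_{i}\geq1\}$ zeros on the positive imaginary axis.

Now put $\tilde M:=z^{-1}M_{1}^{-1}-M^{-1}$ and $\tilde\Lambda:=PM_{1}^{-1}-\Lambda^{*}$. The relation $M_{1}+\Lambda^{*}M_{1}+M_{1}\Lambda=P$ shows that $\tilde\Lambda=I+M_{1}\Lambda M_{1}^{-1}$. Multiplying~\eqref{eq:bessel_type} by $M^{-1}$ on both sides, one finds that $\tilde M$ is an odd admissible solution of
\[
 z\tilde M'+\tilde\Lambda^{*}\tilde M+\tilde M\tilde\Lambda=z(R+\tilde MP\tilde M).
\]
In addition, $zV'=-zPU-\Lambda^{*}V=(\tilde\Lambda-zP\tilde M)V$. Thus $V$ plays the role of $U$ for a system of Bessel type in which every positive $\kappa_{i}$ is lowered by one.

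We finish by induction on $\kappa$, the case $\kappa=0$ being clear. By the induction hypothesis, $\det V$ has as many zeros on the positive imaginary axis as there are positive even $\kappa_{i}$. Subtracting this number from $\#\{i\mid\kappa_{i}\geq1\}$ gives the statement.
\end{proof}

For the data~\eqref{eq:scalar}, Theorem~\ref{thm:main} gives the count of~\cite{bs}. For $n=1$, $P=R=1$, and $\Lambda=\nu+1/2$, Theorems~\ref{thm:main} and~\ref{thm:imag} give Hurwitz's theorem in full.

\begin{rem}
Some positivity is necessary. For $n=1$, $q=0$, and $H=\diag(-1,1)$, one obtains the modified Bessel function, which has infinitely many non-real zeros. Note also that, by~\eqref{eq:spec}, the exponents of our systems at the points $t_{j}$ are purely imaginary. The Fuchsian case of Theorem~\ref{thm:main} therefore complements the theorems of~\cite{klein,vanvleck} on real exponents and does not contain them.
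\end{rem}

\section{Coupled Coulomb wave functions and hypergeometric functions}\label{sec:examples}

We first consider the coupled-channel Coulomb equation, possibly with additional centres,
\begin{equation}
 u''+\left(K-\frac{2\eta}{z}-\frac{L(L+I)}{z^{2}}+\sum_{j=1}^{q}\frac{A_{j}}{t_{j}(t_{j}-z)}\right)u=0.
 \label{eq:coupled}
\end{equation}
Here $L=\diag(L_{1},\dots,L_{n})$ is real, $K>0$, $A_{j}\geq0$, and $\eta$ is Hermitian. No two of these matrices are required to commute.

\begin{cor}\label{cor:coupled}
Suppose that $L_{i}+L_{l}+1\notin-\N$ and $L_{i}-L_{l}\notin\N$ for all $i,l$. Let $U(z)=(I+zU_{1}+\dots)z^{L+I}$ be the Frobenius solution of~\eqref{eq:coupled}. Then $\det U$ has exactly $\sum_{i=1}^{n}\lfloor-L_{i}-1/2\rfloor_{+}$ zeros in $\C_{+}$.
\end{cor}

\begin{proof}
Put $\Lambda:=L+I$ and $X_{il}:=2\eta_{il}/(L_{i}+L_{l}+2)$. Then $X$ is Hermitian and $\Lambda X+X\Lambda=2\eta$. The substitution $v=u'-(\Lambda/z+X)u$ turns~\eqref{eq:coupled} into~\eqref{eq:system} with
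\[
 H=\begin{pmatrix}K+X^{2}&X\\X&I\end{pmatrix}>0 \quad\mbox{ and }\quad W_{j}=\begin{pmatrix}A_{j}&0\\0&0\end{pmatrix}\!.
\]
Conditions (A), (B), and~\eqref{eq:nonres} hold. The Frobenius solution of~\eqref{eq:coupled} is unique under our assumptions, so it is the matrix $U$ of Section~\ref{sec:system}. Theorem~\ref{thm:main} applies with $\kappa_{i}=\lfloor-L_{i}-1/2\rfloor_{+}$.
\end{proof}

The condition on the differences $L_{i}-L_{l}$ only serves to exclude logarithms. Without it, the count holds for the matrix $U$ of Section~\ref{sec:system}. For $n=q=1$, Corollary~\ref{cor:coupled} concerns confluent Heun functions.

Finally, matrices $\Lambda$ that are not normal lead to scalar hypergeometric functions of high order. In the list of parameters below, $c\pm\ii\tau$ stands for the two entries $c+\ii\tau$ and $c-\ii\tau$.

\begin{thm}\label{thm:hyper}
Let $\mu,\nu\in\R$ with $\mu,\nu,\mu+\nu\notin-\N$, and put $c:=1+(\mu+\nu)/2$. Let $r\in\N_{0}$ and $0<\sigma_{1}<\tau_{1}<\dots<\sigma_{r}<\tau_{r}$. Then
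\[
 f(z):={}_{2r+2}F_{2r+3}\left(\begin{matrix}c-\frac12,\ c,\ c\pm\ii\tau_{1},\dots,c\pm\ii\tau_{r}\\ \mu+1,\ \nu+1,\ 2c-1,\ c\pm\ii\sigma_{1},\dots,c\pm\ii\sigma_{r}\end{matrix}\,;-z^{2}\right)
\]
has exactly $\lfloor-\mu\rfloor_{+}+\lfloor-\nu\rfloor_{+}$ pairs of complex conjugate non-real zeros. The number of purely imaginary pairs equals the number of odd terms in this sum. In particular, all zeros of $f$ are real if and only if $\mu,\nu>-1$.
\end{thm}

\begin{proof}
We realize a power of $f$ as the function $\phi$ of a system of Bessel type, using the standard spin representation. Put $\delta:=|\mu-\nu|/2$ and
\[
 \chi(x):=\frac{x^{2}-\delta^{2}}{x}\prod_{j=1}^{r}\frac{x^{2}+\sigma_{j}^{2}}{x^{2}+\tau_{j}^{2}}=x\left(1-\frac{\alpha_{0}^{2}}{x^{2}}-\sum_{j=1}^{r}\frac{\alpha_{j}^{2}}{x^{2}+\tau_{j}^{2}}\right)\!.
\]
The partial fraction expansion has this form, with $\alpha_{j}\geq0$, because the zeros and poles of $\chi(x)/x$ interlace in the variable $x^{2}$. Let $e_{0},\dots,e_{2r}$ be the standard basis of $\R^{2r+1}$ and $\alpha:=\alpha_{0}e_{0}+\sum_{j=1}^{r}\alpha_{j}e_{2j-1}$. Define a skew-symmetric matrix $Z$ by $Ze_{0}=0$, $Ze_{2j-1}=\tau_{j}e_{2j}$, and $Ze_{2j}=-\tau_{j}e_{2j-1}$. Then
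\begin{equation}
 \chi(x)=x-\alpha\cdot(x+Z)^{-1}\alpha.
 \label{eq:chi}
\end{equation}
Hence the operator $\mathcal{A}(a,b):=(\alpha\cdot b,\ a\alpha+Zb)$ on $\R\oplus\R^{2r+1}$ satisfies
\[
 \det(x+\mathcal{A})=\chi(x)\det(x+Z)=(x^{2}-\delta^{2})\prod_{j=1}^{r}(x^{2}+\sigma_{j}^{2}).
\]

Let $\gamma_{0},\dots,\gamma_{2r}$ be anticommuting traceless Hermitian matrices of size $n=2^{r+1}$ with $\gamma_{l}^{2}=I$. Write $b\cdot\gamma:=\sum_{l}b_{l}\gamma_{l}$, so that $(b\cdot\gamma)^{2}=(b\cdot b)I$. We take $P=R=I$ and
\[
 \Lambda:=\left(c-\tfrac12\right)I+\alpha\cdot\gamma+\sum_{j=1}^{r}\tau_{j}\gamma_{2j-1}\gamma_{2j}.
\]
If $aI+b\cdot\gamma$ is identified with $(a,b)$, the map $M\mapsto\Lambda^{*}M+M\Lambda$ acts on such matrices as $2c-1+2\mathcal{A}$.

We first locate the spectrum of $\Lambda$. Let $\delta>0$. The operator $\mathcal{A}$ is skew with respect to the form $a^{2}-b\cdot b$. Its real eigenvectors for $\pm\delta$ are therefore isotropic, and we may write them as $(1,b_{\pm})$ with $|b_{\pm}|=1$. Then $\Pi_{\pm}:=(I+b_{\pm}\cdot\gamma)/2$ are orthogonal projections of rank $n/2$, and
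\[
 \Lambda^{*}\Pi_{\pm}+\Pi_{\pm}\Lambda=(2c-1\pm2\delta)\Pi_{\pm}.
\]
So $\ker\Pi_{\pm}$ is invariant under $\Lambda$, and the compression of $\Lambda$ to the range of $\Pi_{\pm}$ has the real part $(c-1/2\pm\delta)I$. Thus $n/2$ eigenvalues of $\Lambda$ have the real part $\mu+1/2$, and the other $n/2$ have the real part $\nu+1/2$. By continuity, this remains true for $\delta=0$. The corresponding numbers $\kappa_{i}$ are $\lfloor-\mu\rfloor_{+}$ and $\lfloor-\nu\rfloor_{+}$.

Since $(k+c)^{2}-\delta^{2}=(k+\mu+1)(k+\nu+1)\neq0$, the operator $k+c+\mathcal{A}$ is invertible for all $k\in\N_{0}$. Consequently, \eqref{eq:bessel_type} has an odd admissible solution $M(z)=a(z)I+b(z)\cdot\gamma$. With $\vartheta:=z\,d/dz$, its components satisfy
\begin{align*}
 (\vartheta+2c-1)a+2\alpha\cdot b&=z(1+a^{2}+b\cdot b),\\
 (\vartheta+2c-1+2Z)b+2a\alpha&=2zab.
\end{align*}
Define the even function $h$ by $h'=-2ah$ and $h(0)=1$. As $\tr M=na$, we have $\phi=h^{n/2}$. The functions $h$, $\hat a:=ah$, $\hat b:=bh$, and $d:=(a^{2}-b\cdot b)h$ solve the linear system
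\begin{gather*}
 \vartheta h=-2z\hat a, \qquad (\vartheta+4c-2)d=2z\hat a,\\
 (\vartheta+2c-1)\hat a+2\alpha\cdot\hat b=z(h-d), \qquad (\vartheta+2c-1+2Z)\hat b=-2\hat a\alpha.
\end{gather*}
Let $h_{k},d_{k}$ denote the coefficients of $z^{2k}$, and let $\hat a_{k},\hat b_{k}$ denote those of $z^{2k+1}$. The assumption $\mu+\nu\notin-\N$ guarantees that $k+c\neq0$ and $k+2c-1\neq0$ for $k\in\N_{0}$. The first two equations give
\[
 \hat a_{k}=-(k+1)h_{k+1} \quad\mbox{ and }\quad d_{k}=-\frac{kh_{k}}{k+2c-1}.
\]
The last one gives $\hat b_{k}=-\hat a_{k}(k+c+Z)^{-1}\alpha$. By~\eqref{eq:chi}, the third then becomes $2\chi(k+c)\hat a_{k}=h_{k}-d_{k}$. Altogether,
\[
 h_{k+1}=-\frac{k+c-\frac12}{(k+1)(k+2c-1)\,\chi(k+c)}\,h_{k}.
\]
This is the recurrence for the Taylor coefficients of $f$. Hence $h=f$ and $\phi=f^{n/2}$, and the statement follows from Theorems~\ref{thm:main} and~\ref{thm:imag}.
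\end{proof}

\begin{rem}
For $r=0$, the function $f$ is a constant multiple of $z^{-\mu-\nu}J_{\mu}(z)J_{\nu}(z)$, and Theorem~\ref{thm:hyper} is Hurwitz's theorem applied to each factor. Thus the $2r$ additional parameters change neither the number of non-real zeros nor the number of purely imaginary ones.
\end{rem}

\end{document}
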